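\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\GCD}{GCD}
\def\F{{\mathbb F}}
\def\Fb{\overline{\mathbb F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large\bfseries On the differential uniformity of power functions and of polynomials of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the differential uniformity of $x^d$ on $\F_{2^n}$ for all large $n$, for every odd $d\ge3$ that is not of the form $2^k+1$ or $(r^j+1)/(r+1)$ with $r=2^k\ge4$. It equals $d-1$, $d-3$, or $d-5$, according to $d$ modulo $8$ and the parity of $n$.

We also prove that over a large field no polynomial has smaller differential uniformity than its leading non-affine term. It follows that if the odd part $d\ge3$ of the degree is not a Gold or Kasami exponent, then the differential uniformity exceeds $\sqrt d$. This is sharp up to a constant factor. The same method settles a conjecture of Voloch.
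\end{abstract}

\section{Introduction}

Let $q=2^n$ and $f\in\F_q[x]$. The polynomials $f(x+a)+f(x)$, for nonzero $a\in\F_q$, are the {\it derivatives} of $f$. The {\it differential uniformity} $\delta(f)$ is the largest number of solutions in $\F_q$ of
\begin{equation}\label{deriv}
f(x+a)+f(x)=b,\qquad a,b\in\F_q,\quad a\ne0.
\end{equation}
When $\delta(f)=2$, one calls $f$ {\it almost perfect nonlinear} (APN).

The APN hexanomials of Budaghyan and Carlet \cite{BC}, which Bluher \cite{Bl} showed to exist for every even $n$, have degree larger than $\sqrt q$. In contrast, the power functions with {\it Gold} exponent $2^k+1$ or {\it Kasami} exponent $4^k-2^k+1$ are APN whenever $\GCD(k,n)=1$. This raises the question of how small $\delta(f)$ can be when the degree of $f$ is small compared with $q$.

A leading term whose degree is a power of two can be deleted without changing $\delta(f)$. In all other cases, the leading term gives a lower bound. Logarithms are to base $2$.

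\begin{theorem}
Let $f\in\F_q[x]$ have degree $D\ge3$.
\begin{itemize}
\item[(a)] If $D$ is not a power of two, then
$$\delta(f)\ge\min\left(\delta(x^D),\ \left\lfloor\frac{n}{5\log D}\right\rfloor\right).$$
In particular, $\delta(f)\ge\delta(x^D)$ if $n\ge5D\log D$.
\item[(b)] If $n\ge5D\log D$ and no derivative of $f$ is constant, then (\ref{deriv}) has exactly $\delta(f)$ solutions for at least $q^2/(2D^D)$ pairs $(a,b)$.
\end{itemize}
\end{theorem}

Voloch \cite{Vo} conjectured that for fixed degree, $\delta(f)$ is attained by a positive proportion of the pairs $(a,b)$. This was proved for certain degrees in \cite{AHV}. Part (b) proves it in general, with one unavoidable exception. If $f$ is not affine and has a constant derivative, which requires $D$ to be even, then $\delta(f)=q$, and for large $q$ at most $D$ pairs attain this value.

Call an odd number $d\ge3$ {\it special} if
$$d=2^k+1,\qquad\text{or}\qquad d=\frac{r^j+1}{r+1}\ \text{ with $r=2^k\ge4$ and $j\ge3$ odd}.$$
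The case $j=3$ gives the Kasami exponents. Our main result is an exact formula for all the other power functions.

\begin{theorem}
Let $d\ge3$ be odd and not special, and let $n\ge5d\log d$. Then $\delta(x^d)=\Delta(d,n)$, where
$$\Delta(d,n)=\begin{cases}
d-1&\text{if $n$ is even or $d\equiv\pm1\pmod 8$,}\\
d-3&\text{if $n$ is odd and $d\equiv3\pmod 8$,}\\
d-5&\text{if $n$ is odd and $d\equiv5\pmod 8$.}
\end{cases}$$
\end{theorem}

Earlier work on general degrees has concerned the inequality $\delta(f)>2$ for large $n$. Hernando and McGuire \cite{HM} proved it for $x^d$ when $d$ is odd and is not a Gold or Kasami exponent. Aubry, McGuire, and Rodier \cite{AMR} extended it to polynomials of these degrees, and to those of degree $2$ modulo $4$ that have a non-linear term of odd degree.

Stronger bounds have been known in particular cases. Aubry and Rodier \cite{AR} proved $\delta(f)>4$ in degree $2^m-1\ge7$. Voloch \cite{Vo} showed that $\delta(f)$ is as large as possible for most polynomials of degree $0$ or $3$ modulo $4$. Aubry, Herbaut, and Voloch \cite{AHV} proved the same for all polynomials whose degree lies in certain infinite sets of odd numbers, and \cite{AHI} treats some even degrees under a condition on the coefficients. Even degrees have been an obstacle because the associated curve at infinity has multiple components; see \cite{AMR} and \cite{Cal}.

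The next theorem has no condition on the coefficients or on the power of two dividing the degree.

\begin{theorem}
Let $f\in\F_q[x]$ have degree $D=2^ed$, where $d\ge3$ is odd and is not a Gold or Kasami exponent. Put $L=\lfloor n/(5\log D)\rfloor$.
\begin{itemize}
\item[(a)] If $d$ is not special, then $\delta(f)\ge\min(L,\Delta(d,n))$.
\item[(b)] If $d=(r^j+1)/(r+1)$ is special, so that $j\ge5$, then $\delta(f)\ge\min(L,M-2)$, where $M=(r^{j-1}-1)/(r^2-1)$.
\end{itemize}
In particular, $\delta(f)>\sqrt d$ if $n\ge5D\log D$, and $\delta(f)\ge6$ if $D\le q^{1/25}$.
\end{theorem}

Thus over a large field, {\it every} polynomial of non-special odd degree $d$ has differential uniformity $d-1$, $d-3$, or $d-5$. For any fixed bound on $\delta(f)$, only finitely many odd parts other than the Gold and Kasami exponents can occur over arbitrarily large fields. We will see that $\sqrt d$ cannot be replaced by $3\sqrt d$.

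We do not classify the polynomials whose degree has Gold or Kasami odd part. So the conjecture of \cite{AMR} on polynomials that are APN over infinitely many fields is not settled here.

\section{Proof of Theorem 1}

Let $\Fb$ be the algebraic closure of $\F_2$. Let $H\in\F_q[x,z]$ be nonconstant in $x$ and have total degree at most $D$, where $D\ge3$. For $z_0,t_0\in\F_q$, put
$$\nu(z_0,t_0)=\#\{x\in\F_q: H(x,z_0)=t_0\}.$$
If $H=H_1(x^2,z)$, then $H_1$ gives the same numbers $\nu$. We make this replacement as often as possible, so that $H(x,z)-t$ is separable over $\F_q(z,t)$.

Let $\Omega$ be the splitting field of $H-t$ over $\Fb(z,t)$. Its Galois group is the {\it monodromy group} of $H$. A {\it Frobenius element} is an automorphism of $\Omega$ that fixes $z$ and $t$ and raises constants to the $q$-th power. These elements form a coset of the monodromy group. Let $\phi(H)$ be the largest number of roots of $H-t$ fixed by a Frobenius element. When $H$ does not involve $z$, we omit $z$.

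We will use the following form of the orbit-counting lemma. If a finite group $I$ acts transitively on a set, and $\varphi$ is any permutation of the set, then the elements of $\varphi I$ have on average one fixed point. Part (a) below adapts Lenstra's proof that exceptional covers are bijective on rational points; see \cite{GTZ}.

\begin{lemma}\label{count}
{\rm(a)} If $H(x,z_0)$ is nonconstant, then $\nu(z_0,t_0)\le\phi(H)$.

{\rm(b)} If $1\le\rho\le\phi(H)$ and $q\ge D^{5\rho}$, then there are at least $q^2/(2D^\rho)$ pairs $(z_0,t_0)$ such that $z_0\ne0$, $H(x,z_0)$ is nonconstant, and $\nu(z_0,t_0)\ge\rho$.
\end{lemma}

\begin{proof}
(a) Put $R=\F_q[[z-z_0,t-t_0]]$ and $\overline R=\Fb[[z-z_0,t-t_0]]$, and let $K$ be the fraction field of $R$. Let $x_0\in\F_q$ be a root of $H(x,z_0)-t_0$, of multiplicity $m$. By Weierstrass preparation, $H-t$ has a monic factor $W\in R[x]$ that reduces to $(x-x_0)^m$. The ring
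$$\overline R[x]/(W)\cong\Fb[[x-x_0,z-z_0,t-t_0]]/(H-t)\cong\Fb[[x-x_0,z-z_0]]$$
is a domain, so $W$ is irreducible over $K\Fb$.

Hence the Galois group $I$ of $H-t$ over $K\Fb$ is transitive on the roots of $W$. Let $\varphi$ be an automorphism of the splitting field that fixes $K$ and is the $q$-th power map on $\Fb$. It permutes the roots of $W$, so the elements of $\varphi I$ fix on average one of them. Different $x_0$ give disjoint sets of roots. So some element of $\varphi I$ fixes at least $\nu(z_0,t_0)$ roots, and its restriction to $\Omega$ is a Frobenius element.

(b) Let $\alpha_1,\dots,\alpha_\rho$ be distinct roots fixed by a Frobenius element. Then $\F_q$ is algebraically closed in $\F_q(\alpha_1,\dots,\alpha_\rho,z)$. So $(\alpha_1,\dots,\alpha_\rho,z)$ is the generic point of an absolutely irreducible surface $X$ over $\F_q$.

Let $c(z)$ be the leading coefficient of $H$ in $x$. Where $c(z)\ne0$, the equations $H(x_1,z)=\dots=H(x_\rho,z)$ define a set of dimension two. Thus $X$ is one of its components, and by B\'ezout's inequality $X$ has degree at most $C=D^{\rho-1}$. Since $q>6C^2$, the estimate of Cafure and Matera \cite{CM} gives
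$$\#X(\F_q)\ge q^2-C^2q^{3/2}-5C^{13/3}q.$$
The polynomial $z\,c(z)\prod_{i<j}(x_i-x_j)$ has degree at most $2D^2$ and is not identically zero on $X$. So it vanishes at no more than $2D^2Cq$ of these points. As $q\ge D^5C^5$, the number of remaining points is at least
$$q^2(1-D^{-5/2}-5D^{-5}-2D^{-3})\ge q^2/2.$$
Each of them gives a pair $(z,H(x_1,z))$ of the required kind, and each pair arises at most $D^\rho$ times.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For (a), we may assume $f$ is monic. Put
$$H(x,z)=z^D\left(f\Big(\frac{x+1}{z}\Big)+f\Big(\frac xz\Big)\right).$$
This is a polynomial of degree at most $D$, and $H(x,0)=(x+1)^D+x^D$ is nonconstant. All derivatives of $x^D$ are obtained from this one by scaling, so Lemma~\ref{count}(a) gives $\phi(H)\ge\delta(x^D)$. For $z_0\ne0$, the number $\nu(z_0,t_0)$ counts the solutions of (\ref{deriv}) with $a=1/z_0$ and $b=t_0/z_0^D$. Now apply Lemma~\ref{count}(b).

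For (b), take $H=f(x+z)+f(x)$. Lemma~\ref{count}(a) gives $\delta(f)\le\phi(H)$. Lemma~\ref{count}(b), with $\rho=\phi(H)\le D$, gives equality and the number of pairs.
\end{proof}

\section{Proof of Theorem 2}

Write $d-1=s\ell$, where $s\ge2$ is a power of two and $\ell$ is odd. Since $d$ is not a Gold exponent, $\ell\ge3$. Put
$$g(x)=(x+1)^d+x^d=G(y),\qquad y=x^2+x,\qquad N=\deg G=s\ell/2.$$
By Lemma~\ref{count}, $\delta(x^d)=\phi(g)$ when $n\ge5d\log d$. We will prove that $\phi(g)=\Delta(d,n)$ for every $n$.

The $2N$ roots of $g-t$ fall into $N$ {\it pairs} $\{x,x+1\}$, which correspond to the roots of $G-t$. Let $B$ be the group of all permutations of the roots that map pairs to pairs. Choose one root from each pair. For $\gamma\in B$, let $\varepsilon(\gamma)=\pm1$ according as $\gamma$ sends an even or odd number of chosen roots to unchosen ones. Let $\eta(\gamma)$ be the sign of the permutation of the pairs. Then $\varepsilon$ and $\eta$ are characters of $B$. We put $B'=\ker\varepsilon\cap\ker\eta$.

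Let $\Gamma\subset B$ be the monodromy group of $g$, and let $\overline\Gamma\subset S_N$ be that of $G$. The main step is to show that $\Gamma\supset B'$ unless $d+1$ is a power of two.

We use these facts about a $2$-transitive permutation group of degree $N$. The first two depend on the classification of finite simple groups.
\begin{itemize}
\item[(P1)] If some nonidentity element fixes more than $N/2$ points, then the group contains $A_N$, or it is ${\rm Sp}_{2m}(2)$ with $m\ge3$ and $N=2^{m-1}(2^m-1)$. See \cite{GM}.
\item[(P2)] If $N$ is even and not a power of two, then one of the following holds: the group contains $A_N$; it lies in ${\rm P\Gamma L}_v(Q)$ acting on projective points; it is a unitary or Ree group of degree $Q^3+1$, with $Q$ odd; $N=2^{m-1}(2^m\pm1)$ with $m\ge3$; or $N\in\{12,22,24,176,276\}$. See \cite[Chapter 7]{Cam}.
\item[(P3)] If the group lies in ${\rm GL}_m(2)$ acting on nonzero vectors, then it is ${\rm GL}_m(2)$, or $m=4$ and it is $A_7$. See \cite{CK}.
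\end{itemize}
We also use Huppert's theorem \cite{Hu}. A solvable linear group that is transitive on the nonzero vectors of $\F_p^m$ is conjugate to a subgroup of ${\rm\Gamma L}_1(p^m)$, and so is metacyclic, unless $p^m\in\{3^2,5^2,7^2,11^2,23^2,3^4\}$.

Our starting point is due to Janwa, McGuire, and Wilson when $d\equiv3\pmod4$. In general it follows from work of Katz and Tiep, by the moment argument of \cite{KT2}.

\begin{lemma}\label{irred}
If $d$ is not special, then the stabilizer in $\Gamma$ of a root $x$ is transitive on the roots other than $x$ and $x+1$. In particular, $\overline\Gamma$ is $2$-transitive.
\end{lemma}

\begin{proof}
The assertion is that the curve $g(x)=g(x')$ has only one absolutely irreducible component besides the lines $x'=x$ and $x'=x+1$. For $d\equiv3\pmod4$ this is proved in \cite{JMW}.

Otherwise $d\ge21$, and $d$ is not of the form $2^k+1$ or $(2^{kj}+1)/(2^k+1)$ for any $k\ge1$. Let $\psi$ be the canonical additive character of $\F_q$, and put $S(a,b)=\sum_x\psi(ax^d+bx)$. For such $d$, Katz and Tiep \cite[Chapter 10]{KT} prove that the local system on the $b$-line with trace function $-S(1,b)$ has geometric monodromy group ${\rm Sp}_{d-1}$. This group has three independent invariants in the fourth tensor power. Replacing $1$ by $a\ne0$ only rescales $b$ over $\Fb$. So Deligne's theorem gives
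$$\sum_bS(a,b)^4\le3q^3+O_d(q^{5/2})\qquad(a\ne0).$$
Let $Y$ be the cone $\sum x_i=\sum x_i^d=0$ in four-dimensional affine space. For every $q$,
$$\#Y(\F_q)=q^{-2}\sum_{a,b}S(a,b)^4\le4q^2+O_d(q^{3/2}).$$
By the Lang--Weil bound, $Y$ has at most four components over $\Fb$. One is the plane $x_1=x_2$, $x_3=x_4$. The others correspond to the components of the section $x_1+x_2=1$, which is our curve.
\end{proof}

The next two lemmas describe the ramification of $g$. They hold whenever $\ell\ge3$, even if $d$ is special. The map $x\mapsto x^2+x$ is unramified at finite points, so the local statements in Lemma~\ref{finite}(a) carry over to the $(\ell-1)/2$ critical points of $G$.

\begin{lemma}\label{finite}
{\rm(a)} The critical points of $g$ are the $\ell-1$ solutions of $\xi^\ell=(\xi+1)^\ell$. Each is a zero of $g'$ of order $s$, and $g(\xi)=\xi^{d-1}\ne0$. If $\xi\in\F_s$, the ramification index at $\xi$ is $s+1$. Otherwise it is $s$, and the inertia group is $2$-transitive on the $s$ roots that specialize to $\xi$.

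{\rm(b)} If $g$ has only one critical value, then $\ell+1$ is a power of two.
\end{lemma}

\begin{proof}
(a) We have $g'=(x^\ell+(x+1)^\ell)^s$, whose zeros are $\xi=1/(1+\zeta)$ with $\zeta^\ell=1$, $\zeta\ne1$. Put $c=\xi^{d-1}=(\xi+1)^{d-1}$. Then $(\xi+w)^d=c(\xi+w)(1+w^s/\xi^s)^\ell$, and likewise with $\xi+1$ in place of $\xi$. Adding these gives
\begin{equation}\label{expand}
g(\xi+w)=c+c\,\frac{(\xi+\xi^s)w^s+w^{s+1}}{(\xi^2+\xi)^s}+O(w^{2s}).
\end{equation}
This gives the ramification indices.

Let $\xi\notin\F_s$, and consider $g(\xi+w+u)-g(\xi+w)$ as a polynomial in $u$ over $\Fb((w))$. Every exponent in $g$ is $0$ or $1$ modulo $s$, so there is no term $u^j$ with $1<j<s$. The coefficient of $u$ has valuation $s$, and that of $u^s$ is a unit. So the $s-1$ nonzero roots of positive valuation all have valuation $s/(s-1)$, and they are conjugate. This proves $2$-transitivity.

(b) Let $\mu$ be the group of $\ell$-th roots of unity. By hypothesis, all $1+\zeta$ with $1\ne\zeta\in\mu$ lie in one coset of $\mu$. So the sumset $\mu+\mu$ consists of this coset and $0$. Each of its $\ell$ nonzero elements has the same number of ordered representations, namely $\ell-1>\ell/2$. For $a,b\in\mu+\mu$, the sets $\mu\cap(\mu+a)$ and $\mu\cap(\mu+b)$ therefore meet, and so $a+b\in\mu+\mu$. Thus $\mu+\mu$ is an additive group of order $\ell+1$.
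\end{proof}

Let $I\subset\overline\Gamma$ be an inertia group at $t=\infty$. It is transitive. Like every inertia group here, it has a normal Sylow $2$-subgroup with cyclic quotient.

\begin{lemma}\label{infinity}
{\rm(a)} If $s\ge4$ and $I$ is metacyclic, then $s=8$ and $\ell=3$.

{\rm(b)} If $s=4$, then $I\subset A_N$.
\end{lemma}

\begin{proof}
Put $E=\Fb((1/y))$ and $E_0=\Fb((1/t))$, where $t=G(y)$. Since $\deg G'=N-s/2$, for any uniformizer $\pi$ of $E$ we have
\begin{equation}\label{swan}
{\rm ord}_E\left(\frac{\pi}{t}\,\frac{dt}{d\pi}\right)=s/2-1.
\end{equation}

(a) Expanding binomially gives
$$x^{s+1-d}\big(g(x+u)-g(x)\big)\equiv u^s+u\pmod{1/x}.$$
By Hensel's lemma, for each $\lambda\in\F_s$ there is a unique automorphism $x\mapsto x+\lambda+O(1/x)$ of $\Fb((1/x))$ fixing $t$. So the group $\F_s/\F_2$ acts faithfully on $E$ over $E_0$, and it is a subquotient of $I$. It must then be metacyclic, so $s\le8$.

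A metacyclic group is supersolvable, so it has a normal subgroup of odd order whose index is a power of two. In $I$, the orbits of this subgroup are blocks of size $\ell$. So $E$ has degree $\ell$ over an intermediate field, which is $\Fb((\pi^\ell))$ for a suitable $\pi$. Then $t$ is a Laurent series in $\pi^\ell$, and (\ref{swan}) shows that $\ell$ divides $s/2-1$. Hence $s=8$ and $\ell=3$.

(b) The field $E$ contains an $\ell$-th root $\tau$ of $t$, and it is quadratic over $\Fb((1/\tau))$. By (\ref{swan}), this extension has different exponent $2$. So it is given by $u^2+u=\beta\tau$ for some constant $\beta$.

The $N$ embeddings of $E$ correspond to the roots $u_\zeta$ and $u_\zeta+1$ of $u^2+u=\beta\zeta\tau$, where $\zeta^\ell=1$. Since $\sum\zeta=0$, the sum $\sum u_\zeta$ is constant. So an element of $I$ that fixes $\tau$ interchanges $u_\zeta$ and $u_\zeta+1$ for an even number of $\zeta$. Such elements, together with the elements of odd order, generate $I$.
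\end{proof}

\begin{lemma}\label{alt}
If $d$ is not special and $d+1$ is not a power of two, then $\overline\Gamma\supset A_N$.
\end{lemma}

\begin{proof}
First suppose $\ell+1$ is not a power of two. At most $s/2-1$ critical points of $G$ have index $s+1$. So the indices of all its critical points add up to at most
$$s(\ell-1)/2+s/2-1=N-1.$$
By Lemma~\ref{finite}(b) there are at least two critical values. The inertia group at one of them is nontrivial and moves fewer than $N/2$ points. Since $\ell$ is the odd part of $N$, (P1) gives $\overline\Gamma\supset A_N$.

Now suppose $\ell=2^m-1$. The hypotheses imply $s\ge4$ and $s\ne2^m$. The critical points of $g$ are the elements of $\F_{2^m}\setminus\F_2$, and all have value $1$. If $N=12$, then $s=8$ and $m=2$, and the inertia group at $t=1$ contains a $7$-cycle. If $N=24$, then $s=16$ and $m=2$, and it contains a $17$-cycle. In both cases Jordan's theorem \cite[Theorem 13.9]{Wi} gives $\overline\Gamma\supset A_N$.

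So assume $N\ne12,24$. The degree $N=(s/2)(2^m-1)$ excludes the last two cases of (P2). It remains to exclude the linear, unitary, and Ree groups.

Suppose $\overline\Gamma\subset{\rm P\Gamma L}_v(Q)$. The inverse image of $I$ in ${\rm\Gamma L}_v(Q)$ is solvable and transitive on nonzero vectors. The exceptions in Huppert's theorem give $N\in\{4,6,8,10,12,24,40\}$, and none of these is possible here. So $I$ is metacyclic, and Lemma~\ref{infinity}(a) gives $N=12$, a contradiction.

Suppose $\overline\Gamma$ is a unitary or Ree group, so that $N=(Q+1)(Q^2-Q+1)$. Then
$$2^m-1=\ell\ge Q^2-Q+1\ge Q+1\ge s/2.$$
So $2^m>s$, and some critical point lies outside $\F_s$. The inertia group at $t=1$ therefore acts $2$-transitively on an orbit of size $s$. It also fixes a point, because $y=0$ is a simple root of $G-1$.

A point stabilizer in $\overline\Gamma$ has a normal subgroup of odd order with metacyclic quotient, and so do its subgroups. In a $2$-transitive group, every nontrivial normal subgroup is transitive. So our $2$-transitive group of degree $s$ has no nontrivial normal subgroup of odd order, and it is metacyclic. It then has a normal subgroup of prime order, which is impossible since $s\ge4$.
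\end{proof}

\begin{lemma}\label{big}
Under the hypotheses of Lemma~\ref{alt}, we have $B'\subset\Gamma\subset\ker\varepsilon$. If $d\equiv5\pmod8$, then $\Gamma=B'$.
\end{lemma}

\begin{proof}
Here $d\ge11$, so $N\ge5$. The kernel $U$ of $\Gamma\to\overline\Gamma$ is an $A_N$-invariant subspace of $\F_2^N$. Suppose it contains only constant vectors. Then each $3$-cycle has a unique lift of order three in $\Gamma$, and this lift fixes every root outside the three pairs involved.

Let $a,b,c,c'$ be distinct pairs, and let $\alpha$ and $\beta$ be the lifts of $(a\,b\,c)$ and $(a\,b\,c')$. The group they generate fixes the roots in a fifth pair. So it meets $U$ trivially and is isomorphic to $A_4$. The element $\beta^{-1}\alpha$ stabilizes $a$, so it has odd order and fixes both roots in $a$.

Thus the bijection $a\to b$ given by $\alpha$ does not depend on $c$. It therefore commutes with every element of $\Gamma$ that stabilizes $a$ and $b$. But by Lemma~\ref{irred}, some element fixes the roots in $a$ and interchanges those in $b$. This is a contradiction.

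So $U$ contains a nonconstant vector. Adding to it its image under a suitable $3$-cycle gives a vector of weight two. Hence $U$ contains the space $U_0$ of all vectors of even weight. The group $\Gamma/U_0$ lies in $\{\pm1\}\times S_N$, and its projection contains the perfect group $A_N$. Taking commutators shows that $\Gamma\supset B'$.

Let $\sigma$ be the sum of the chosen roots. Then $\sigma^2+\sigma$ is the sum of the roots of $G-t$, which lies in $\F_2$. So $\sigma$ is a constant, and $\varepsilon=1$ on $\Gamma$.

Finally, let $d\equiv5\pmod8$, so that $s=4$. On each nontrivial orbit, an inertia group of $G$ at a finite point acts either as a cyclic group of order five or as a $2$-transitive group of degree four. The latter is $A_4$, since its Sylow $2$-subgroup is normal. With Lemma~\ref{infinity}(b), this shows that $\eta$ is trivial on all inertia groups. These generate $\Gamma$, so $\Gamma=B'$.
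\end{proof}

\begin{proof}[Proof of Theorem 2]
First suppose $d+1$ is not a power of two. The polynomial $g$ has the $d-1$ simple roots $1/(1+\zeta)$, where $\zeta^d=1$ and $\zeta\ne1$. The roots for $\zeta$ and $\zeta^{-1}$ form a pair. Lifting them to roots of $g-t$ in $\Fb[[t]]$, we find a Frobenius element that acts as $\theta^n$, where $\theta$ is multiplication by $2$ on the nonzero residues modulo $d$.

Choose the residues $1,\dots,N$. Doubling sends $\lceil N/2\rceil$ of them to unchosen residues, so $\varepsilon(\theta)=(-1)^{\lceil N/2\rceil}$. Up to sign, their images are the even numbers up to $N$ in increasing order, followed by the odd numbers in decreasing order. This sequence has $m^2$ inversions if $N=2m$, and $m(m+1)$ if $N=2m+1$. Therefore
$$(\varepsilon(\theta),\eta(\theta))=\begin{cases}
(1,1)&\text{if }d\equiv\pm1\pmod8,\\
(-1,1)&\text{if }d\equiv3\pmod8,\\
(-1,-1)&\text{if }d\equiv5\pmod8.
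\end{cases}$$
We apply Lemma~\ref{big} to the coset $\theta^n\Gamma$.
\begin{itemize}
\item If $n$ is even or $d\equiv\pm1\pmod8$, the coset contains the identity. So $\phi(g)=d-1$.
\item If $n$ is odd and $d\equiv3\pmod8$, the coset contains the interchange of the two roots in one pair, but not the identity. So $\phi(g)=d-3$.
\item If $n$ is odd and $d\equiv5\pmod8$, the coset consists of all elements with $\varepsilon=\eta=-1$. Each moves at least two pairs, and one is a $4$-cycle. So $\phi(g)=d-5$.
\end{itemize}

Now suppose $d=2^{m+1}-1$, where $m\ge2$. As in \cite{BCC}, we use the identity
$$(x^2+x)(g(x)-t)=x^{d+1}+x+t(x^2+x).$$
The roots of the right side form an $\F_2$-space $V$, and the pairs are the nonzero vectors of $V/\F_2$. Let $A$ be the Galois group of $g-t$ over $\F_q(t)$. It acts linearly on $V$, and $\Gamma$ is normal in $A$. By Lemma~\ref{irred} and (P3), the groups $A$ and $\Gamma$ have the same image in ${\rm GL}_m(2)$, since $A_7$ is not normal in ${\rm GL}_4(2)$.

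The kernel of $A\to{\rm GL}_m(2)$ is a submodule of $U={\rm Hom}(V/\F_2,\F_2)$, which is irreducible and nontrivial under $\Gamma$. If the kernel is nonzero, it equals $U=[U,\Gamma]$ and so lies in $\Gamma$. In either case $A=\Gamma$. So some Frobenius element fixes all the roots, and $\phi(g)=d-1$.
\end{proof}

\section{Proof of Theorem 3}

We keep the notation of the last section. It remains to treat the special exponents with $j\ge5$.

\begin{lemma}\label{special}
Let $d=(r^j+1)/(r+1)$, where $r=2^k\ge4$ and $j\ge5$ is odd. Then $\phi(g)\ge M-2$ for every $n$, where $M=(r^{j-1}-1)/(r^2-1)$.
\end{lemma}

\begin{proof}
Here $s=r$ and $\ell=(r-1)M$, and $M\ge r^2+1$ is odd. Let $h=(x+1)^{r^2-r+1}+x^{r^2-r+1}$ be the derivative of the Kasami function. We will need the familiar identity
\begin{equation}\label{kasami}
h(x)+1=\frac{(x+x^r)^{r+1}}{(x^2+x)^r},
\end{equation}
which is checked by clearing denominators.

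First we show that $g$ is a polynomial in $h$. Write $x=u^{r+1}$ and $x+1=v^{r+1}$, and put $m_i=u^{r^i+1}+v^{r^i+1}$. Then $m_1=1$, $m_3=h$, and $m_j=g$. The vectors $e_i=(u^{r^i},v^{r^i})$ satisfy $e_a\cdot e_{a+i}=m_i^{r^a}$.

Since $e_2$ and $e_4$ are independent, we can write $e_0=\alpha e_2+\beta e_4$. Taking dot products with $e_1$ and $e_3$ gives $1=\alpha+\beta h^r$ and $h=\alpha+\beta$. So $\alpha,\beta\in\F_2(h)$. Taking the dot product with $e_i$ gives
$$m_i=\alpha\,m_{i-2}^{r^2}+\beta\,m_{i-4}^{r^4}\qquad(i\ge5).$$
By induction $g\in\F_2(h)$. As $g$ is a polynomial in $x$, we have $g=P(h)$ for a polynomial $P$ of degree $M$ over $\F_2$.

Next we find the ramification of $P$. By Lemma~\ref{finite}, the critical points of $h$ are the elements of $\F_r\setminus\F_2$. At these points $g$ and $h$ both have index $r+1$ and value $1$. So the critical points of $P$ are the values $h(\xi)$, where $\xi\notin\F_r$ is critical for $g$. The local extension for $P$ at $h(\xi)$ is the same as that for $g$ at $\xi$. In particular, $P$ has $(M-1)/r$ critical points, each of index $r$.

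If $P$ had only one critical value, it would be a nonzero element of $\F_2$. Then $g$ would have only the critical value $1$. This contradicts Lemma~\ref{finite}(b), because $\ell+1>r$ and $\ell+1\equiv r\pmod{r^2}$. So the monodromy group of $P$ contains a nonidentity element that fixes more than $M/2$ points.

Suppose $P=P_1\circ P_2$ over $\Fb$, with both degrees greater than one. The degrees are odd, so $P_1$ has a critical point $b$. Put $c=P_1(b)$. Each point of $P_2^{-1}(b)$ is critical for $P$. By $2$-transitivity, its local extension has no proper intermediate field, so $P_2$ is unramified there. Thus $P$ has distinct critical points whose local extensions of $\Fb((t-c))$ are isomorphic.

In an expansion $t-c=a_0w^r+a_1w^{r+1}+\cdots$, the ratio $a_0^{r+1}/a_1^r$ does not depend on the uniformizer $w$. By (\ref{expand}) and (\ref{kasami}), its value at the critical point $h(\xi)$ is $c(h(\xi)+1)$. So the local extension determines the critical point, a contradiction.

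Therefore the monodromy group of $P$ is primitive. It contains an $M$-cycle, from inertia at infinity. By theorems of Schur and Burnside \cite[Theorems 25.3 and 11.7]{Wi}, it is $2$-transitive or is an affine group of prime degree. In the latter, nonidentity elements fix at most one point. So the group is $2$-transitive, and by (P1) it contains $A_M$.

The roots of $g-t$ fall into $M$ blocks of size $r^2-r$, according to the value of $h$. Let $U$ be the kernel of the action of $\Gamma$ on the set of blocks. We claim $U$ is transitive on each block. The stabilizer of a block permutes the $U$-orbits in it transitively, and does so through $A_{M-1}$ or $S_{M-1}$. There are fewer than $M-1$ orbits, so $A_{M-1}$ acts trivially and there are at most two.

If there were two, then $h=h_1\circ h_2$ with $h_1$ a quadratic polynomial, and $h'$ would be a constant multiple of $h_2'$. This is impossible, because $\deg h'=r(r-2)>\deg h_2$. The claim follows.

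Since the action on blocks contains $A_M$, some Frobenius element $\varphi$ stabilizes at least $M-2$ blocks. The elements of $\varphi U$ fix on average one root in each of these. So one of them fixes at least $M-2$ roots.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We may assume $L\ge1$. Put $\rho=\min(L,\phi(g))$. Then $q\ge d^{5\rho}$, so Lemma~\ref{count}(b) gives $\delta(x^D)=\delta(x^d)\ge\rho$. By Theorem~1(a), $\delta(f)\ge\rho$. If $d$ is not special, we showed in Section~3 that $\phi(g)=\Delta(d,n)$. Otherwise $\phi(g)\ge M-2$ by Lemma~\ref{special}. This proves (a) and (b).

A non-special $d$ is either $7$ or at least $11$, so $\Delta(d,n)$ is at least $6$ and exceeds $\sqrt d$. In case (b), $M-2\ge15$. If $j=5$, then $(M-2)^2=(r^2-1)^2>d$. If $j\ge7$, then $M-2>r^{j-3}\ge r^{(j-1)/2}>\sqrt d$. Finally, $D\le q^{1/25}$ implies $L\ge5$, and $\delta(f)$ is even.
\end{proof}

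When $\GCD(k,n)=1$, the polynomial $h$ is two-to-one on $\F_q$. So the factorization $g=P(h)$ gives $\delta(x^d)\le2M$. For $j=5$ this bound is $2(r^2+1)<3\sqrt d$, which shows that the bound $\sqrt d$ in Theorem~3 is sharp up to a constant factor.

\end{document}
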